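\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\h}{\mathrm{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ob}{\mathcal{O}}
\newcommand{\vol}{(\sigma\bar\sigma)^{n-1}}

\begin{document}
\title{Characteristic foliation on vertical hypersurfaces:\\ a proof without monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi:X\to B$ be a Lagrangian fibration of a projective irreducible holomorphic symplectic manifold, and let $Y$ be a smooth hypersurface pulled back from $B$. Abugaliev proved that the Zariski closure of a very general leaf of the characteristic foliation on $Y$ is a whole fiber of $\pi$. We give an elementary proof. If the statement failed, a certain integral over $Y$ would vanish. We move $Y$ inside a tubular neighborhood and see from Fubini's theorem that this integral is positive.
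\end{abstract}

\section{Introduction}
We begin with the two notions involved in the theorem.

\begin{dfn}
A smooth complex projective variety $X$ of dimension $2n$ is \textbf{irreducible holomorphic symplectic} if it is simply connected and $\h^0(X,\Omega^2_X)$ is spanned by an everywhere non-degenerate form $\sigma$.
\end{dfn}

\begin{dfn}
The \textbf{characteristic foliation} of a smooth hypersurface $Y\subset X$ is the line subbundle $F=\ker(\sigma|_Y)$ of $T_Y$.
\end{dfn}

Contraction with $\sigma$ identifies $F$ with the conormal bundle $\ob_Y(-Y)$. For $n\geq2$ the leaves of $F$ are seldom algebraic. Hwang and Viehweg \cite{HV} showed that they cannot all be algebraic when $Y$ is of general type, and Amerik and Campana \cite{AC} extended this to every non-uniruled $Y$. Amerik and Guseva \cite{AG} described the case where $X$ is a fourfold and the closures of the leaves are surfaces. The general picture was predicted in terms of the Beauville--Bogomolov form $q$.

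\begin{conj}[Campana]
The Zariski closure of a very general leaf of $F$ is a rational curve if $q(Y,Y)<0$, an abelian variety of dimension $n$ if $q(Y,Y)=0$, and $Y$ itself if $q(Y,Y)>0$.
\end{conj}

\textbf{Case of $q(Y,Y)\neq0$.} Here the conjecture is known; see Abugaliev \cite{Ab2} and the survey of Anella and Huybrechts \cite{AH}.

\medskip
\textbf{Case of $q(Y,Y)=0$.} The central result is the following theorem of Abugaliev, which we reprove in this note.

\begin{thm}[\cite{Ab1}]\label{main}
Let $\pi:X\to B$ be a Lagrangian fibration of a projective irreducible holomorphic symplectic manifold of dimension $2n$. Suppose that the preimage $Y$ of a hypersurface $D\subset B$ is a smooth irreducible hypersurface. Then a very general fiber of $Y\to D$ is an abelian variety of dimension $n$, and it is the Zariski closure of every leaf of $F$ which meets it.
\end{thm}

We do not assume that $B$ is smooth. The preimage may be taken either as a scheme or as a set with its reduced structure.

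Abugaliev deduces the theorem from the fact that the restriction of $\h^2(Y,\mathbb Q)$ to a smooth fiber has rank one; for another account see \cite[\S5.4]{AH}. His proof combines the analogous rank one theorem for $X$ \cite{SY}, the Goresky--MacPherson version of the Lefschetz theorem for fundamental groups, Deligne's invariant cycle theorem and Bonnet's theorem on rational first integrals. We use none of these four results, and we never determine the image of a restriction map. Instead we compute the sign of a single number, $\int_E\vol$, for a hypersurface $E\subset Y$ dominating $D$. Apart from Matsushita's basic description of Lagrangian fibrations, this takes only Bertini's theorem, the Hodge decomposition and Fubini's theorem.

Several ideas are borrowed. Comparing $Y$ with a general vertical hypersurface through the same fiber, and pulling back a divisor from a quotient of a fiber, both come from \cite[\S\S4--5]{Ab1}. Testing an invariant hypersurface against $\vol$ is the method of \cite[\S5]{Ab2} for ample $Y$, where the integral is evaluated by the Lefschetz hyperplane theorem. What we add is the positivity argument of Section~\ref{s:pos}.

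\section{Invariant hypersurfaces}
This section contains two standard observations about a smooth irreducible hypersurface $Y\subset X$ and its characteristic foliation $F$.

\begin{dfn}
A closed subvariety of $Y$ is \textbf{invariant} if $F$ is tangent to its smooth locus.
\end{dfn}

\begin{lem}\label{zero}
If $E\subset Y$ is an invariant hypersurface, then $\int_Y[E]\,\vol=0$.
\end{lem}
\begin{proof}
At a smooth point $x$ of $E$, the restriction of $\sigma$ to the $(2n-2)$-dimensional space $T_{E,x}$ has $F_x$ in its kernel. Hence its top power $\sigma^{n-1}$ vanishes on $T_{E,x}$.
\end{proof}

\begin{lem}\label{spread}
Let $Y\to D$ be a morphism onto a projective variety. If no invariant hypersurface of $Y$ dominates $D$, then a very general fiber has no smooth invariant hypersurface.
\end{lem}
\begin{proof}
Work over a dense open subset of $D$ where the morphism is smooth. The smooth connected invariant hypersurfaces of the fibers form a locally closed subset of the relative Hilbert scheme, and hence a countable union of irreducible quasi-projective varieties. It suffices to show that none of these dominates $D$. If one does, cut it down to a variety which is dominant and generically finite over $D$. The corresponding subvarieties sweep out a dense subset of a hypersurface of $Y$, which is invariant and dominates $D$.
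\end{proof}

\section{Lagrangian fibrations and their smooth fibers}\label{s:lag}
In this section we fix notation. A \textbf{Lagrangian fibration} is a morphism $\pi:X\to B$ with connected fibers onto a normal variety with $0<\dim B<2n$. The base is then projective \cite[Proposition~2.2]{GL}.

\begin{thm}[Matsushita \cite{Ma1,Ma2}]
The variety $B$ is $\mathbb Q$-factorial, of dimension $n$ and of Picard number one. All components of all fibers of $\pi$ are Lagrangian, and the smooth fibers are abelian varieties.
\end{thm}

From now on $D$ and $Y$ are as in Theorem~\ref{main}. If $n=1$, then $Y$ is a smooth curve of square zero on a K3 surface, so it is elliptic, and it is the only leaf of $F$. We therefore assume $n\geq2$.

By Matsushita's theorem a multiple of $D$ is very ample. We use it to embed $B$ in $\pr^N$, so that $D=B\cap H_0$ as a set, for a hyperplane $H_0$. For every hyperplane $H$ the divisor $\pi^*H$ is connected, because $B\cap H$ and the fibers of $\pi$ are connected.

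Let $B^o$ be the set of smooth points of $B$ over which $\pi$ is a submersion. Take coordinates $t_1,\dots,t_n$ near $c\in B^o$ and regard them as functions near the fiber $X_c$. Since $X_c$ is Lagrangian, the vector fields $v_j$ defined by $\sigma(v_j,\cdot)=dt_j$ restrict to a basis of $\h^0(X_c,T_{X_c})$. For the same reason, at each point of $X_c$ we can write
\begin{equation}\label{darboux}
\sigma=\theta_1\wedge dt_1+\dots+\theta_n\wedge dt_n .
\end{equation}
The restrictions of the covectors $\theta_j$ to $X_c$ are the translation-invariant $1$-forms dual to the $v_j$. The characteristic foliation of the hypersurface $\{t_n=0\}$ is spanned by $v_n$.

\begin{dfn}
Let $a$ be a real cohomology class of degree two on a subspace of $X$ containing $X_c$. The $(1,1)$-part of $a|_{X_c}$ has a unique translation-invariant representative $i\sum h_{jk}\theta_j\wedge\bar\theta_k$. We denote by $h_c(a)$ the Hermitian form $(h_{jk})$ on $\h^0(X_c,T_{X_c})$.
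\end{dfn}

If $a|_{X_c}$ is the class of a non-zero effective divisor, then $h_c(a)$ is semipositive and non-zero: average the current of integration over all translations.

Fix a K\"ahler class $\omega$ on $X$. If $a|_{X_c}$ has type $(1,1)$ and $\lambda_1,\dots,\lambda_n\in\R$ are the eigenvalues of $h_c(a)$ with respect to $h_c(\omega)$, then simultaneous diagonalization gives
\begin{equation}\label{eigen}
\int_{X_c}(s\omega+a)^n=(s+\lambda_1)\cdots(s+\lambda_n)\int_{X_c}\omega^n\qquad(s\in\R).
\end{equation}

\section{Positivity on a vertical hypersurface}\label{s:pos}
Choose an open $C^\infty$ tubular neighborhood $U\subset X$ of $Y$, with retraction $r:U\to Y$. Call a hyperplane $H$ \textbf{close} if $\pi^{-1}(H)\subset U$. This says that $H$ misses the compact set $\pi(X\setminus U)$, so the close hyperplanes form an open neighborhood of $H_0$ in the classical topology. This section is devoted to the following result.

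\begin{thm}\label{pos}
Let $a\in\h^2(U,\R)$, and let $b\in B^o$ be a point on a close hyperplane, for instance a point of $D\cap B^o$. If $h_b(a)$ is semipositive and non-zero, then $\int_Ya\,\vol>0$.
\end{thm}

We first treat a hypersurface whose characteristic direction is not in the kernel of $h_b(a)$.

\begin{lem}\label{fubini}
Let $H$ be a hyperplane through $b\in B^o$ such that the divisor $Z=\pi^*H$ is smooth, and let $a\in\h^2(Z,\R)$. Suppose that $h_b(a)$ is semipositive, and positive on the characteristic direction of $Z$. Then $\int_Za\,\vol>0$.
\end{lem}
\begin{proof}
Replace $a$ by its $(1,1)$-part in the Hodge decomposition of $Z$. This changes neither the integral nor the forms $h_c(a)$. The manifold $C=H\cap B^o$ is connected, since $Z$ is irreducible. So the fibers $X_c$, $c\in C$, are homologous in $Z$, and by \eqref{eigen} the eigenvalues $\lambda_j$ do not depend on $c$. Thus $h_c(a)$ is semipositive for every $c\in C$.

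Choose local coordinates with $C=\{t_n=0\}$. On $Z$ we have $dt_n=0$, so \eqref{darboux} gives
\[
\vol|_Z=\bigl((n-1)!\bigr)^2\,\Theta\wedge\pi^*\mu,\qquad
\Theta=\bigwedge_{j<n}i\,\theta_j\wedge\bar\theta_j,\qquad
\mu=\bigwedge_{j<n}i\,dt_j\wedge d\bar t_j .
\]
Here $\mu$ is a positive local volume form on $C$. Represent $a$ by a closed form $\alpha$, and integrate $\alpha\wedge\vol$ along the fibers over $C$. Up to the positive constant, the result is $\mu$ multiplied by the continuous function
\[
c\longmapsto\int_{X_c}\alpha\wedge\Theta=h_c(a)(v_n,v_n)\int_{X_c}\,\bigwedge_{j\leq n}i\,\theta_j\wedge\bar\theta_j .
\]
The equality holds because $\Theta|_{X_c}$ is closed, which allows us to replace $\alpha|_{X_c}$ by the translation-invariant form in its class. This function is non-negative, and it is positive at $b$ because $v_n$ is the characteristic direction of $Z$. Since $Z\setminus\pi^{-1}(C)$ has measure zero, Fubini's theorem finishes the proof.
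\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $H$ be a general hyperplane through $b$. We can choose it close, because the close hyperplanes through $b$ form a non-empty open set. The divisor $Z=\pi^*H$ is smooth outside $X_b$ by Bertini's theorem, and along $X_b$ because $H$ is transverse to $B$ at $b$. The tangent space of $B\cap H$ at $b$ is a general hyperplane of $T_{B,b}$, so the characteristic direction of $Z$ is a general line in $\h^0(X_b,T_{X_b})$. Hence $h_b(a)$ is positive on it, and Lemma~\ref{fubini} applies to $a|_Z$.

As $U$ deformation retracts onto $Y$, the cycle $Z$ is homologous in $U$ to $kY$ for some integer $k$. Integrating $\omega^{2n-1}$ shows that $k>0$. Therefore
\[
\int_Ya\,\vol=\frac1k\int_Za\,\vol>0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}
It remains to compare Theorem~\ref{pos} with Lemma~\ref{zero}.

\medskip
\textbf{Case of $D\cap B^o\neq\emptyset$.} This is the situation considered in \cite{Ab1}. It always holds when $Y$ is the scheme-theoretic preimage of $D$, by the normality of $B$ and generic smoothness of $Y\to D$.

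Let $E\subset Y$ be a hypersurface dominating $D$. It cuts out a non-zero effective divisor on $X_b$ for a general $b\in D$. Theorem~\ref{pos}, applied to $a=r^*[E]$, gives $\int_Y[E]\,\vol>0$. By Lemma~\ref{zero}, $E$ is not invariant.

Now let $b\in D$ be very general. By Lemma~\ref{spread}, the abelian variety $X_b$ has no smooth invariant hypersurface. Along $X_b$ the foliation $F$ is spanned by a translation-invariant vector field, so the leaves meeting $X_b$ are the cosets of a one-parameter subgroup. The Zariski closure of this subgroup is an abelian subvariety $A$. If $A\neq X_b$, then the preimage of a smooth hypersurface of $X_b/A$ is a smooth invariant hypersurface of $X_b$. Hence $A=X_b$, as required.\qed

\medskip
\textbf{Case of $D\cap B^o=\emptyset$.} This case is needed only if the preimage is taken as a set, when the fibers over $D$ might be multiple. Such fibers were studied by Hwang and Oguiso \cite{HO}. According to the recent preprints \cite{Kim,KV} they do not occur, but we do not rely on this.

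Let $D^o\subset D$ be the dense open set over which $B$, $D$ and the map $Y\to D$ are smooth. For $b\in D^o$ the fiber $Y_b$ of this map is a connected Lagrangian submanifold. Take coordinates near $b$ with $D=\{t_n=0\}$. The conormal bundle of $Y_b$ in $X$ is the direct sum of the conormal bundle of $Y$ and the trivial bundle spanned by $dt_1,\dots,dt_{n-1}$. Applying $\sigma$, we get
\begin{equation}\label{split}
T_{Y_b}=F|_{Y_b}\oplus\ob_{Y_b}^{\,n-1}.
\end{equation}
The bundle $F|_{Y_b}\cong\ob_{Y_b}(-Y)$ is torsion, since the divisor of $t_n$ near $Y_b$ is a multiple of $Y$. So a finite \'etale cover of $Y_b$ has trivial tangent bundle and is an abelian variety. In particular, effective divisors on $Y_b$ are nef.

Let $E\subset Y$ be a hypersurface dominating $D$, and put $a=r^*[E]$. A general close hyperplane $H$ has smooth preimage $Z=\pi^*H$, meets $B^o$, and contains a point $b\in D^o$ with $Y_b\not\subset E$. As $B\cap H$ is irreducible, we can take $c\in H\cap B^o$ so near to $b$ that $X_c$ lies in a tubular neighborhood of $Y_b$ in $Z$. Then $X_c$ is homologous in $Z$ to $mY_b$ with $m>0$. For the $(1,1)$-part $a'$ of $a|_Z$ we obtain
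\[
\int_{X_c}(s\omega+a')^n=m\int_{Y_b}(s\omega+[E])^n .
\]
The divisor $E|_{Y_b}$ is nef, effective and non-zero. So all coefficients on the right are non-negative, and that of $s^{n-1}$ is positive. By \eqref{eigen}, the form $h_c(a)=h_c(a')$ is semipositive and non-zero. Theorem~\ref{pos}, applied at $c$, and Lemma~\ref{zero} show again that $E$ is not invariant.

Finally, let $b\in D$ be very general. By Lemma~\ref{spread}, $Y_b$ has no smooth invariant hypersurface. Suppose that the torsion bundle $F|_{Y_b}$ is non-trivial. Then its dual has no sections, so every holomorphic $1$-form on $Y_b$ vanishes on $F$. The Albanese map of $Y_b$ is therefore constant along the leaves, and it is non-constant by \eqref{split}. The preimage of a general hyperplane section of the Albanese variety is then a smooth invariant hypersurface, a contradiction. Hence $F|_{Y_b}$ is trivial. By \eqref{split}, $Y_b$ is an abelian variety on which $F$ is spanned by a translation-invariant vector field, and we conclude as in the first case.\qed

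\end{document}
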